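\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{THEOREMA}{Theorem~\ref{thm:A}}
\newtheorem*{THEOREMB}{Theorem~\ref{thm:B}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\st}{{\ast}}
\newcommand{\tl}[4]{\boxed{\begin{matrix}#1&#2\\#3&#4\end{matrix}}}

\title{An aperiodic set of 23 corner tiles with four colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
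A corner tile is a unit square with a color at each corner, and tiles that
meet at a point must agree there. Two colors are known to be too few to force
non-periodicity. To our knowledge, the smallest aperiodic sets in the
literature use six colors and 30 or more tiles. We give an aperiodic set of 23
corner tiles with four colors. The least possible number of colors is
therefore three or four; we do not decide between these two values.

We also show that every tiling by these tiles agrees, outside a set of density
zero, with the coding of a golden rotation of the 2-torus by five polygons.
All the proofs can be checked by hand.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite set of tiles is \emph{aperiodic} if it tiles the plane but none of
its tilings is fixed by a nonzero translation. Ever since Berger's first
example \cite{Ber66}, one has asked how small such a set can be. For Wang
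tiles, which are squares with colored sides, the answer is known. After the
sets of 16 tiles of Ammann \cite{GS87}, 14 tiles of Kari \cite{Kar96} and 13
tiles of Culik \cite{Cul96}, Jeandel and Rao \cite{JR21} found an aperiodic
set of 11 tiles with four colors and proved that 10 tiles are too few. Three
colors are also too few \cite{CHLL14}.

Less is known when the colors are put on the corners of the squares. These
\emph{corner tiles} are used in computer graphics \cite{LD06}. They are also a
basic object of symbolic dynamics: a set of corner tiles with $k$ colors is
the same thing as a list of allowed $2\times2$ patterns over an alphabet of
$k$ letters.

\begin{question}\label{q:main}
What is the least number of colors of an aperiodic set of corner tiles?
\end{question}

Hu and Lin \cite{HL11} proved that a set of corner tiles with two colors which
tiles the plane also tiles it periodically. In the other direction, Lagae,
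Kari and Dutr\'e \cite{LKD06} converted known aperiodic sets of Wang tiles into
corner tiles, and obtained a set of 44 tiles with six colors. Nurmi
\cite{Nur16} later reduced the number of tiles to 30. We know of no earlier
example with fewer than six colors or fewer than 30 tiles.

\subsection*{Four colors are enough}

Let $\Tcal$ be the following set of 23 corner tiles with colors in
$\{0,1,2,3\}$:
\begin{align*}
&\tl3220\quad\tl3110\quad\tl2103\\[1mm]
&\tl3312\quad\tl2302\quad\tl2301\quad\tl2200\quad\tl1200\quad\tl1230\\[1mm]
&\tl2132\quad\tl2032\quad\tl2031\quad\tl2021\quad\tl1021\quad\tl0320\\[1mm]
&\tl2233\quad\tl2223\quad\tl1223\quad\tl0222\quad\tl0112\quad\tl0012
 \quad\tl3002\quad\tl3001
\end{align*}
Figure~\ref{fig:patch} shows part of a tiling.

\newcommand\StatementA{The set $\Tcal$ of 23 corner tiles with four colors is
aperiodic. Consequently, the least number of colors of an aperiodic set of
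corner tiles is three or four.}
\begin{maintheorem}\label{thm:A}
\StatementA
\end{maintheorem}

This falls short of a full answer to Question~\ref{q:main}, since the case of
three colors remains open.

The proof of non-periodicity uses the method of Kari, Labb\'e and Mostert
\cite{KLM26}. One divides the rows and the columns of a tiling into two kinds,
adds up identities satisfied by the individual tiles, and obtains a quadratic
equation for the densities of these kinds. The summation itself goes back to
\cite{Kar96}. Their tiles store the necessary data on the sides. Here the data
have to be recovered from the colors of two adjacent corners, and our
contribution is a coding for which four colors suffice.

\begin{figure}[h]
\[
\begin{array}{cccccccccc}
2&1&2&0&1&2&1&2&2&1\\
3&2&3&1&2&3&2&3&3&2\\
2&0&1&0&0&2&0&1&2&0\\
2&1&2&1&2&2&1&2&3&2\\
0&3&0&3&0&0&3&0&2&0
\end{array}
\]
\caption{The colors of the vertices in a tiling of a $9\times4$ rectangle.
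Every $2\times2$ block belongs to $\Tcal$.}
\label{fig:patch}
\end{figure}

\subsection*{A formula for the tilings}

Let $\varphi=(1+\sqrt5)/2$ and $\alpha=\varphi^{-1}$. We use an auxiliary
fifth letter $\st$, which will be given the color $3$. For
$(u,v)\in[0,1)^2$, put
\begin{equation}\label{eq:lambda}
\lambda(u,v)=
\begin{cases}
3 &\text{if } u<\varphi v-1,\\
2 &\text{if } \varphi v-1\le u<v,\\
1 &\text{if } v\le u<\varphi v,\\
0 &\text{if } \varphi v\le u<\varphi v+\alpha,\\
\st &\text{if } \varphi v+\alpha\le u.
\end{cases}
\end{equation}
Let $\pi$ be the map that sends $\st$ to $3$ and fixes $0,1,2,3$. Writing
$\{t\}$ for the fractional part of $t$, we define for $(u,v)\in\R^2$ the
coloring
\begin{equation}\label{eq:coding}
c_{u,v}(x,y)=\pi\bigl(\lambda(\{u+\alpha x\},\{v+\alpha y\})\bigr),
\qquad (x,y)\in\Z^2 .
\end{equation}
For almost every $(u,v)$, this is a tiling by $\Tcal$; Figure~\ref{fig:patch}
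comes from $(u,v)=(1/10,1/20)$. Polygonal codings of toral rotations were used
by Labb\'e to describe the Jeandel--Rao tilings and the metallic mean Wang
tilings \cite{Lab21,Lab25}. Our second result says that $\Tcal$ has
essentially no other tilings.

\newcommand\StatementB{For every valid configuration $c$ of $\Tcal$, there is
$(u,v)\in\R^2$ such that $c$ and $c_{u,v}$ differ at no more than $8N$ points
of any $N\times N$ square of $\Z^2$. Each of the 23 tiles occurs in $c$ with a
positive frequency that does not depend on $c$. In particular, no proper
subset of $\Tcal$ tiles the plane.}
\begin{maintheorem}\label{thm:B}
\StatementB
\end{maintheorem}

\subsection*{Structure of the article}

Section~\ref{sec:prelim} fixes the notation and introduces a marked version of
the tiles. Section~\ref{sec:nonperiodic} shows that no tiling is periodic.
Section~\ref{sec:existence} shows that a tiling exists and completes the proof
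of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in
Section~\ref{sec:description}. Section~\ref{sec:open} returns to the case of
three colors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Corner tiles}

Throughout the article, the corners of a tile are named as in
\[
\tl rspq\,.
\]
A map $c$ from $\Z^2$ to the set of colors is a \emph{valid configuration} of
a set of corner tiles if, for every $(x,y)\in\Z^2$, the tile given by
\[
p=c(x,y),\qquad q=c(x+1,y),\qquad r=c(x,y+1),\qquad s=c(x+1,y+1)
\]
belongs to the set. We call it the \emph{tile at} $(x,y)$. The configuration
is \emph{periodic} if there is $(m,n)\ne(0,0)$ such that $c(x+m,y+n)=c(x,y)$
for all $(x,y)$. The set is \emph{aperiodic} if it has a valid configuration
and no periodic one.

The \emph{horizontal sides} of a tile are the words $pq$ and $rs$, read from
left to right. Its \emph{vertical sides} are the words $pr$ and $qs$, read
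from bottom to top.

We use without comment the relations
\[
\varphi\alpha=1,\qquad \varphi=1+\alpha,\qquad \alpha+\alpha^2=1,\qquad
\alpha^2+\alpha^3=\alpha .
\]

\subsection{Marked tiles}\label{sec:marked}

We replace some occurrences of the color $3$ in $\Tcal$ by $\st$, and we give
a name to each of the four lines of the list:
\begin{align*}
\Mcal_{00}:\quad&\tl3220\quad\tl3110\quad\tl210\st\\[1mm]
\Mcal_{10}:\quad&\tl3312\quad\tl2302\quad\tl2301\quad\tl2200\quad\tl1200
   \quad\tl12\st0\\[1mm]
\Mcal_{01}:\quad&\tl2132\quad\tl2032\quad\tl2031\quad\tl2021\quad\tl1021
   \quad\tl0\st20\\[1mm]
\Mcal_{11}:\quad&\tl2233\quad\tl2223\quad\tl1223\quad\tl0222\quad\tl0112
   \quad\tl0012\quad\tl\st002\quad\tl\st001
\end{align*}
Let $\Mcal$ be the union of these four sets. Applied to each corner, $\pi$
gives a bijection from $\Mcal$ to $\Tcal$.

\section{No valid configuration is periodic}\label{sec:nonperiodic}

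We first show that the marks can be recovered from the colors, and that the
tilings have stripes in both directions.

\begin{lemma}\label{lem:lift}
Let $c$ be a valid configuration of $\Tcal$. There is a valid configuration
$\tilde c$ of $\Mcal$ with $\pi\circ\tilde c=c$. Moreover, there are sequences
$(a_x)_{x\in\Z}$ and $(b_y)_{y\in\Z}$ with values in $\{0,1\}$ such that the
tile of $\tilde c$ at $(x,y)$ belongs to $\Mcal_{a_xb_y}$.
\end{lemma}

\begin{proof}
Reading the list, we see that both horizontal sides of a tile of $\Mcal_{ab}$
lie in $H_a$ and both of its vertical sides lie in $V_b$, where
\begin{align*}
H_0&=\{0\st,\ 10,\ 20,\ 21,\ 31,\ 32\},&
V_0&=\{\st1,\ 01,\ 02,\ 13,\ 23\},\\
H_1&=\{\st0,\ 00,\ 01,\ 02,\ 12,\ 22,\ 23,\ 33\},&
V_1&=\{0\st,\ 10,\ 20,\ 21,\ 22,\ 32\}.
\end{align*}
The sets $H_0$ and $H_1$ are disjoint, and so are $V_0$ and $V_1$. The words
$03$ and $30$ are not in $H_0\cup H_1$, and the words $31$ and $03$ are not in
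$V_0\cup V_1$. Hence $\pi$ is injective on each of these two unions.

Replace each tile of $c$ by its preimage in $\Mcal$. By injectivity, two tiles
with a common side still agree at both ends of that side. The four tiles
around a vertex therefore give it the same letter, and this defines
$\tilde c$. Two tiles with a common horizontal side have the same index $a$,
because $H_0\cap H_1=\varnothing$. Likewise, two tiles with a common vertical
side have the same index $b$.
\end{proof}

Define two functions on the five letters:
\[
\begin{array}{c|ccccc}
 &\st&0&1&2&3\\\hline
d&0&0&0&1&1\\
g&0&0&1&1&2
\end{array}
\]

\begin{lemma}\label{lem:identities}
Every tile of $\Mcal_{ab}$ satisfies
\[
d(s)-d(p)=a-b
\qquad\text{and}\qquad
g(r)=
\begin{cases}
g(p)+1&\text{if }b=0,\\
g(q)-a&\text{if }b=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
The pairs of letters that occur are listed below, and each one satisfies the
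required identity:
\[
\begin{array}{c|l|l}
 &\text{values of }ps&\text{values of $pr$ if $b=0$, of $qr$ if $b=1$}\\\hline
\Mcal_{00}&22,\ 11,\ 01&23,\ 13,\ 02\\
\Mcal_{10}&13,\ 03,\ 02,\ \st2&13,\ 02,\ 01,\ \st1\\
\Mcal_{01}&31,\ 30,\ 20,\ 2\st&22,\ 12,\ 11,\ 00\\
\Mcal_{11}&32,\ 22,\ 11,\ 10,\ 00&32,\ 31,\ 20,\ 2\st,\ 1\st
\end{array}
\]
\end{proof}

Given a valid configuration $c$, write $d_{x,y}=d(\tilde c(x,y))$ and
$g_{x,y}=g(\tilde c(x,y))$. Lemma~\ref{lem:identities} becomes
\begin{align}
d_{x+1,y+1}&=d_{x,y}+a_x-b_y,\label{eq:d}\\
g_{x,y+1}&=
\begin{cases}
g_{x,y}+1&\text{if }b_y=0,\\
g_{x+1,y}-a_x&\text{if }b_y=1.
\end{cases}\label{eq:g}
\end{align}
We now apply the counting argument of \cite{KLM26} to these identities.

\begin{proposition}\label{prop:density}
Let $c$ be a valid configuration of $\Tcal$, and let $I$ and $J$ be intervals
of $N\ge1$ integers. Put $A=\sum_{x\in I}a_x$ and $B=\sum_{y\in J}b_y$. Then
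\[
|A-\alpha N|<4\qquad\text{and}\qquad|B-\alpha N|<5 .
\]
\end{proposition}

\begin{proof}
Let $x_0=\min I$ and $y_0=\min J$. Adding \eqref{eq:d} along the diagonal of
$I\times J$ gives $A-B=d_{x_0+N,y_0+N}-d_{x_0,y_0}$. Thus
\begin{equation}\label{eq:AB}
|A-B|\le1 .
\end{equation}
Let $G_y=\sum_{x\in I}g_{x,y}$, so that $0\le G_y\le2N$. By \eqref{eq:g},
\[
G_{y+1}-G_y=
\begin{cases}
N&\text{if }b_y=0,\\
-A+g_{x_0+N,y}-g_{x_0,y}&\text{if }b_y=1.
\end{cases}
\]
The first case occurs for $N-B$ values of $y\in J$, and the second for $B$
values. Summing over $J$, we get
\[
|N(N-B)-AB|\le 2N+2B\le4N .
\]
By \eqref{eq:AB}, replacing $B$ by $A$ changes the left side by at most
$N+A\le2N$. Therefore
\[
|\alpha N-A|\,(\varphi N+A)=|N^2-NA-A^2|\le6N ,
\]
and $|A-\alpha N|\le6\alpha<4$. The bound on $B$ follows from \eqref{eq:AB}.
\end{proof}

\begin{corollary}\label{cor:nonperiodic}
No valid configuration of $\Tcal$ is periodic.
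\end{corollary}

\begin{proof}
The pair $(a_x,b_y)$ is determined by the tile of $c$ at $(x,y)$. If $c$ has
the period $(m,n)\ne(0,0)$, then $a_{x+m}=a_x$ and $b_{y+n}=b_y$ for all $x$
and $y$. One of the two sequences is then periodic, so its mean is rational.
By Proposition~\ref{prop:density}, both means are equal to the irrational
number $\alpha$.
\end{proof}

\section{Existence of a valid configuration}\label{sec:existence}

Call $(u,v)\in\R^2$ \emph{generic} if none of $u$, $v$, $u-v$ and
$u-\varphi v$ lies in the ring $\Z[\varphi]$. For example, $(1/10,1/20)$ is
generic. Adding elements of $\Z[\varphi]$ to the coordinates preserves this
property.

\begin{proposition}\label{prop:existence}
If $(u,v)$ is generic, then $c_{u,v}$ is a valid configuration of $\Tcal$.
\end{proposition}

\begin{proof}
Let $(u,v)\in(0,1)^2$ be any generic point, and put
\[
a=\lfloor u+\alpha\rfloor,\qquad b=\lfloor v+\alpha\rfloor,\qquad
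u'=u+\alpha-a,\qquad v'=v+\alpha-b .
\]
Thus $a=0$ when $0<u<\alpha^2$ and $a=1$ when $\alpha^2<u<1$, and similarly
for $b$ and $v$. It suffices to show that the tile
\begin{equation}\label{eq:tile}
p=\lambda(u,v),\qquad q=\lambda(u',v),\qquad
r=\lambda(u,v'),\qquad s=\lambda(u',v')
\end{equation}
belongs to $\Mcal_{ab}$.

By \eqref{eq:lambda}, each of these letters is found by comparing $u$ with
four thresholds. The letter is $3,2,1,0$ or $\st$ according as $0,1,2,3$ or
$4$ of its thresholds are smaller than $u$. No threshold equals $u$, since the
point is generic. The thresholds of $p$ are
$(\varphi v-1,\ v,\ \varphi v,\ \varphi v+\alpha)$. Those of $r$ are
\[
(\varphi v,\ v+\alpha,\ \varphi v+1,\ \varphi v+\varphi)\ \text{ if }b=0,
\qquad
(\varphi v-\varphi,\ v-\alpha^2,\ \varphi v-\alpha,\ \varphi v)\ \text{ if }b=1.
\]
The thresholds of $q$ and $s$ are obtained from those of $p$ and $r$,
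respectively, by subtracting $\alpha$ if $a=0$ and by adding $\alpha^2$ if
$a=1$. They are all collected below. A sign $-$ or $+$ stands for a threshold
that is always smaller, or always larger, than $u$ in the case considered.
\[
\begin{array}{c|cccc}
\multicolumn{5}{c}{(a,b)=(0,0)}\\\hline
p&-&v&\varphi v&+\\
q&-&-&-&\varphi v\\
r&\varphi v&+&+&+\\
s&-&v&+&+
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\multicolumn{5}{c}{(a,b)=(1,0)}\\\hline
p&-&-&\varphi v&\varphi v+\alpha\\
q&-&v+\alpha^2&\varphi v+\alpha^2&+\\
r&\varphi v&v+\alpha&+&+\\
s&\varphi v+\alpha^2&+&+&+
\end{array}
\]
\[
\begin{array}{c|cccc}
\multicolumn{5}{c}{(a,b)=(0,1)}\\\hline
p&\varphi v-1&+&+&+\\
q&-&v-\alpha&\varphi v-\alpha&+\\
r&-&v-\alpha^2&\varphi v-\alpha&+\\
s&-&-&\varphi v-2\alpha&\varphi v-\alpha
\end{array}
\qquad
\begin{array}{c|cccc}
\multicolumn{5}{c}{(a,b)=(1,1)}\\\hline
p&\varphi v-1&v&\varphi v&+\\
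q&\varphi v-\alpha&v+\alpha^2&+&+\\
r&-&v-\alpha^2&\varphi v-\alpha&\varphi v\\
s&-&v&\varphi v-\alpha^3&+
\end{array}
\]
We sort the remaining thresholds and record in brackets the corners that they
affect:
\begin{align*}
(0,0):\quad& v\ [p,s],\quad \varphi v\ [p,q,r];\\
(1,0):\quad& \varphi v\ [p,r],\quad v+\alpha^2\ [q],\quad
  \varphi v+\alpha^2\ [q,s],\quad v+\alpha\ [r],\quad \varphi v+\alpha\ [p];\\
(0,1):\quad& \varphi v-2\alpha\ [s],\quad v-\alpha\ [q],\quad
  \varphi v-1\ [p],\quad v-\alpha^2\ [r],\quad \varphi v-\alpha\ [q,r,s];\\
(1,1):\quad& \varphi v-1\ [p],\quad v-\alpha^2\ [r],\quad
  \varphi v-\alpha\ [q,r],\quad v\ [p,s],\\
 &\varphi v-\alpha^3\ [s],\quad \varphi v\ [p,r],\quad v+\alpha^2\ [q].
\end{align*}
Using $\varphi v-v=\alpha v$ and the range of $v$, one checks that each list
is increasing, with two exceptions. In the third list, if $v<\alpha$, the
first three entries are all negative. In the fourth list, if $v>\alpha$, the
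last two entries are both larger than $1$. In these two situations the other
entries are still increasing. So in every case the entries smaller than $u$
form an initial segment of the list.

If this segment is empty, the signs in the table give the first tile of
$\Mcal_{ab}$. Each further entry moves the bracketed corners one step along
$3,2,1,0,\st$. This produces the remaining tiles of $\Mcal_{ab}$, in the order
in which they are listed in Section~\ref{sec:marked}.
\end{proof}

\begin{THEOREMA}
\StatementA
\end{THEOREMA}

\begin{proof}
The set $\Tcal$ has a valid configuration by
Proposition~\ref{prop:existence}, and has no periodic one by
Corollary~\ref{cor:nonperiodic}. By \cite{HL11}, a set of corner tiles with at
most two colors that has a valid configuration also has a periodic one.
\end{proof}

\section{Description of all valid configurations}\label{sec:description}

In this section we fix a valid configuration $c$ of $\Tcal$, and we keep the
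notation $\tilde c$, $a_x$, $b_y$, $d_{x,y}$, $g_{x,y}$ of
Section~\ref{sec:nonperiodic}. We determine in turn the stripes, the function
$d$ and the function $g$.

\begin{lemma}\label{lem:phases}
There are sequences $(u_x)_{x\in\Z}$ and $(v_y)_{y\in\Z}$ with values in
$[0,1]$ such that
\begin{equation}\label{eq:phases}
u_{x+1}=u_x+\alpha-a_x\qquad\text{and}\qquad v_{y+1}=v_y+\alpha-b_y .
\end{equation}
\end{lemma}

\begin{proof}
Take any real solution $(v_y)$ of the second recurrence. For $N\ge1$, let
$D_y=\sum_{x=0}^{N-1}d_{x,y}\in[0,N]$. Summing \eqref{eq:d} along a row and
using Proposition~\ref{prop:density}, we get
\[
|D_{y+1}-D_y-N(v_{y+1}-v_y)|\le5 .
\]
Hence $|v_{y'}-v_y|\le1+5|y'-y|/N$ for all $y,y'$. Letting $N\to\infty$ shows
that the sequence has oscillation at most $1$. After adding a constant, it
takes its values in $[0,1]$. For $(u_x)$, we sum \eqref{eq:d} along a column
and argue in the same way.
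\end{proof}

Since $\alpha$ is irrational, the values $v_y$ are dense in $[0,1]$.

\begin{lemma}\label{lem:d}
If $v_y-u_x\notin\Z$, then $d_{x,y}=\lfloor v_y-u_x\rfloor+1$.
\end{lemma}

\begin{proof}
From $(x,y)$ to $(x+1,y+1)$, both $d_{x,y}$ and $v_y-u_x$ change by the
integer $a_x-b_y$. So the numbers
\[
t=\{v_y-u_x\}\in(0,1)\qquad\text{and}\qquad
k=d_{x,y}-\lfloor v_y-u_x\rfloor-1
\]
are constant along the diagonal through the given point. In a row with
$v_y<t$, the point of this diagonal has $v_y-u_x=t-1$, so $k=d_{x,y}\ge0$. In
a row with $v_y>t$, it has $v_y-u_x=t$, so $k=d_{x,y}-1\le0$.
\end{proof}

Put $w_{x,y}=\varphi v_y-u_x$. Join $(x+b_y,y)$ to $(x,y+1)$ for all $x$ and
$y$. This partitions $\Z^2$ into \emph{paths}, each having exactly one point
in every row. By \eqref{eq:phases},
\[
w_{x,y+1}=
\begin{cases}
w_{x,y}+1&\text{if }b_y=0,\\
w_{x+1,y}-a_x&\text{if }b_y=1.
\end{cases}
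\]
Comparing with \eqref{eq:g}, we see that $w$ and $g$ have the same integer
increments along each path.

\begin{lemma}\label{lem:g}
If $w_{x,y}\notin\Z$, then $g_{x,y}=\lfloor w_{x,y}\rfloor+1$.
\end{lemma}

\begin{proof}
The numbers
\[
e=\{-w_{x,y}\}\in(0,1)\qquad\text{and}\qquad
k=g_{x,y}-\lfloor w_{x,y}\rfloor-1
\]
are constant along the path through the given point. Every point $(x,y)$ of
this path satisfies $u_x\equiv\varphi v_y+e\pmod1$.

In a row with $\varphi v_y+e<1$, we have $u_x=\varphi v_y+e$ and $w_{x,y}=-e$.
Hence $k=g_{x,y}\ge0$.

Suppose that $e>\alpha^2$. In a row with $v_y$ close enough to $1$, we have
$2<\varphi v_y+e<3$. Then $w_{x,y}=2-e$, so $k=g_{x,y}-2\le0$.

Suppose now that $e\le\alpha^2$. Choose a row with
\[
\max(0,\alpha^2-\varphi e)<v_y<\alpha^2-\alpha e .
\]
The point of the path in this row has $u_x=\varphi v_y+e$, so that
$k=g_{x,y}$ and $v_y+\alpha^3<u_x<\alpha$. As $u_{x-1}\ge0$ and $v_{y+1}\ge0$,
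equation~\eqref{eq:phases} forces $a_{x-1}=1$ and $b_y=0$. Therefore
\[
0<v_{y+1}=v_y+\alpha<u_x+\alpha^2=u_{x-1}<1 ,
\]
and Lemma~\ref{lem:d} gives $d_{x-1,y+1}=0$. The tile at $(x-1,y)$ thus lies
in $\Mcal_{10}$ and has $d(r)=0$. Only the last two tiles of $\Mcal_{10}$ have
this property, and both have $q=0$. Hence $k=g_{x,y}=0$.
\end{proof}

\begin{THEOREMB}
\StatementB
\end{THEOREMB}

\begin{proof}
Take $(u,v)=(u_0,v_0)$. Call $(x,y)$ \emph{regular} if none of $u_x$, $v_y$,
$v_y-u_x$ and $w_{x,y}$ is an integer. Since $\alpha$ is irrational, the other
points lie on at most one column, one row, one diagonal and one path. An
$N\times N$ square contains at most $4N$ of them. So it is enough to prove
that $c(x,y)=c_{u,v}(x,y)$ whenever both $(x,y)$ and $(x-1,y)$ are regular.

At such a point, $u_x=\{u+\alpha x\}$ and $v_y=\{v+\alpha y\}$. By
\eqref{eq:lambda} and Lemmas~\ref{lem:d} and~\ref{lem:g}, the letters
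$\tilde c(x,y)$ and $\lambda(u_x,v_y)$ have the same images under $d$ and $g$.
These two functions separate all letters except $0$ and $\st$. The lists $H_0$
and $H_1$ show that $\tilde c(x,y)=\st$ if and only if $a_{x-1}=0$ and
$g_{x-1,y}=0$. By Lemma~\ref{lem:g}, this means that $u_x=u_{x-1}+\alpha$ and
$u_{x-1}>\varphi v_y$. Since both points are regular, this is equivalent to
$u_x\ge\varphi v_y+\alpha$. Hence $\tilde c(x,y)=\lambda(u_x,v_y)$, which
proves the first assertion.

The points $(\{u+\alpha x\},\{v+\alpha y\})$ equidistribute in $[0,1)^2$ as
$(x,y)$ ranges over large squares. So the frequency of a tile in $c$ is the
area of the polygonal region on which \eqref{eq:tile} produces that tile. In
the sorted lists of Section~\ref{sec:existence}, the four values
$v=0.1,\ 0.3,\ 0.5,\ 0.9$ together produce all 23 tiles, each on an open
interval of values of $u$. The inequalities involved are strict, so every one
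of these regions has positive area.
\end{proof}

\section{Open questions}\label{sec:open}

What remains of Question~\ref{q:main} is the following.

\begin{question}
Is there an aperiodic set of corner tiles with three colors?
\end{question}

Such a set cannot be obtained by identifying two colors of $\Tcal$.
Identifying $2$ with $3$ makes the first tile of $\Mcal_{11}$ monochromatic.
For the other five identifications, consider the strip
\[
\begin{array}{cccccc}
\cdots&1&0&1&0&\cdots\\
\cdots&2&1&2&1&\cdots\\
\cdots&3&2&3&2&\cdots\\
\cdots&2&0&2&0&\cdots
\end{array}
\]
all of whose $2\times2$ blocks are in $\Tcal$. Each of the five
identifications makes two of its rows equal up to a horizontal shift.
Repeating the band between these rows gives a periodic valid configuration.

One may also minimize the number of tiles. A corner tile becomes a Wang tile
when each side is labeled by the pair of colors at its ends, and this does not
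change the tilings. By \cite{JR21}, an aperiodic set of corner tiles therefore
has at least 11 tiles. Theorem~\ref{thm:A} shows that 23 are enough.

\begin{question}
What is the least number of tiles in an aperiodic set of corner tiles? Is it
attained with four colors?
\end{question}

\begin{thebibliography}{CHLL14}

\bibitem[Ber66]{Ber66}
R. Berger.
\newblock The undecidability of the domino problem.
\newblock {\em Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem[CHLL14]{CHLL14}
H.-H. Chen, W.-G. Hu, D.-J. Lai, and S.-S. Lin.
\newblock Nonemptiness problems of Wang tiles with three colors.
\newblock {\em Theoret. Comput. Sci.}, 547:34--45, 2014.

\bibitem[Cul96]{Cul96}
K. Culik, II.
\newblock An aperiodic set of 13 Wang tiles.
\newblock {\em Discrete Math.}, 160:245--251, 1996.

\bibitem[GS87]{GS87}
B. Gr\"unbaum and G.~C. Shephard.
\newblock {\em Tilings and Patterns}.
\newblock W. H. Freeman, New York, 1987.

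\bibitem[HL11]{HL11}
W.-G. Hu and S.-S. Lin.
\newblock Nonemptiness problems of plane square tiling with two colors.
\newblock {\em Proc. Amer. Math. Soc.}, 139:1045--1059, 2011.

\bibitem[JR21]{JR21}
E. Jeandel and M. Rao.
\newblock An aperiodic set of 11 Wang tiles.
\newblock {\em Adv. Comb.}, Paper No.~1, 2021.

\bibitem[Kar96]{Kar96}
J. Kari.
\newblock A small aperiodic set of Wang tiles.
\newblock {\em Discrete Math.}, 160:259--264, 1996.

\bibitem[KLM26]{KLM26}
J. Kari, S. Labb\'e, and P. Mostert.
\newblock An aperiodic set of Wang tiles for every quadratic irrational.
\newblock arXiv:2606.24693, 2026.

\bibitem[Lab21]{Lab21}
S. Labb\'e.
\newblock Markov partitions for toral $\Z^2$-rotations featuring Jeandel--Rao
Wang shift and model sets.
\newblock {\em Ann. H. Lebesgue}, 4:283--324, 2021.

\bibitem[Lab25]{Lab25}
S. Labb\'e.
\newblock Metallic mean Wang tiles II: the dynamics of an aperiodic computer
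chip.
\newblock {\em Forum Math. Sigma}, 13:e155, 2025.

\bibitem[LD06]{LD06}
A. Lagae and P. Dutr\'e.
\newblock An alternative for Wang tiles: colored edges versus colored corners.
\newblock {\em ACM Trans. Graph.}, 25(4):1442--1459, 2006.

\bibitem[LKD06]{LKD06}
A. Lagae, J. Kari, and P. Dutr\'e.
\newblock Aperiodic sets of square tiles with colored corners.
\newblock Report CW 460, Department of Computer Science, K.U. Leuven, 2006.

\bibitem[Nur16]{Nur16}
T. Nurmi.
\newblock From checkerboard to cloverfield: using Wang tiles in seamless
non-periodic patterns.
\newblock In {\em Proceedings of Bridges 2016}, Tessellations Publishing, 2016.

\end{thebibliography}

\end{document}
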